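# Existence and long-time stability of low-frequency discrete breathers in long-range systems without on-site potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that low-frequency discrete breathers exist in all sufficiently large chains with $1/r^\alpha$ couplings, $0\le\alpha<1$, and no on-site potential, under periodic or fixed boundary conditions and a nonresonance assumption. They also exist for most frequencies of an explicit window at the marginal exponent $\alpha=1$, where the band gap closes. For $\alpha<1$ and the periodic boundary condition, the one-site breather is linearly stable outside a countable set of frequencies, and it withstands polynomially small perturbations for longer than any power of the number of particles. The exponent that decides the stability of two-site breathers is also obtained.

*Introduction:* A discrete breather (DB) is a time-periodic motion of a nonlinear lattice whose amplitude is concentrated on a few sites [1,2]. Its harmonics have to avoid the linear eigenfrequencies. Soft springs lower the frequency, so they need room under the band, and this room is usually supplied by an on-site potential.

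Yamaguchi and Doi found that long-range couplings can supply it as well [3]. For $\alpha<1$ they proved that a gap stays open in a ring of $N\to\infty$ particles. They computed one-site Sievers–Takeno (ST) modes [1] and two-site Page (P) modes [4], and found the P modes unstable. Their results on existence and stability are numerical, and the first version of [3] leaves $\alpha=1$ aside. Defenu later showed that the spectrum of the ring stays discrete for $\alpha<1$ [5]. For $\alpha=0$ with an on-site potential, persistent one-site excitations were studied in [6].

The rigorous theory closest to this problem starts from uncoupled oscillators. It gives existence [7], also for algebraically decaying couplings [8] and diatomic chains [9], as well as linear stability [10] and long-time or asymptotic stability [11,12]. These results require a weak coupling or an extreme mass ratio. Here the coupling is the only force, and its norm does not tend to zero. To our knowledge, no existence or stability theorem covers $0<\alpha\le1$ in this model.

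We first use the mean-field case to identify a small parameter, and then analyze the band. Next we prove existence (Theorem 1), linear and nonlinear stability of the ST mode (Theorem 2), and a stability criterion for the P modes (Theorem 3). Finally we apply the theorems to the two models of [3].

*Small parameter in long-range systems:* We consider

$$H=\sum_{j=0}^{N-1}\frac{p_j^2}{2}+\frac12\sum_{j,k}w_{jk}\,\phi(q_j-q_k)+\sum_j b_j\,\phi(q_j).\tag{1}$$

The potential $\phi$ is real analytic and even, with $\phi(0)=0$ and $\phi''(0)=1$. The weights are $w_{jj}=0$ and $w_{jk}=r_{jk}^{-\alpha}/N_*$, where $r_{jk}$ is the site distance and $N_*=N^{-1}\sum_{j\ne k}r_{jk}^{-\alpha}$. On the ring (periodic boundary condition), $b_j=0$. On the fixed chain, $b_j=[(j+1)^{-\alpha}+(N-j)^{-\alpha}]/N_*$ describes the bonds to two immobile end particles. The case $\alpha=1$ is considered only on the ring.

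Put $d_j=\sum_kw_{jk}+b_j$, $D=\mathrm{diag}(d_j)$ and $W=(w_{jk})$. The linearized equation is $\ddot q=-Aq$ with $A=D-W$. On the ring $d_j=1$. On the fixed chain $d_j$ depends on the site, a dependence that the matrix written in [3] omits.

The idea is visible on the ring with $\alpha=0$. If all particles except the $a$th share one position, the relative displacement obeys $\ddot x=-\frac{N}{N-1}\phi'(x)$. The other particles thus act as an on-site potential for the $a$th, while each of them feels only a weak force. In general the size of that force is measured by

$$\varepsilon=\max_j\Big(\sum_kw_{jk}^2\Big)^{1/2}\asymp\begin{cases}N^{-1/2},&\alpha<1/2,\\ (\ln N/N)^{1/2},&\alpha=1/2,\\ N^{\alpha-1},&1/2<\alpha<1,\\ 1/\ln N,&\alpha=1.\end{cases}\tag{2}$$

Although $W$ is not small, it satisfies $\|Wv\|_2\le\varepsilon\|v\|_1$. Also $b_j\le2\varepsilon$.

Throughout, $C$, $c>0$ and the constants in $O(\cdot)$ are independent of $N$. Matrices carry the Euclidean operator norm, and $e_j$ is the $j$th unit vector. Let $S$ be a set of sites of fixed cardinality, and let $A^S$ be the matrix $A$ after these sites and their bonds are removed. Then

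$$A=\mathrm{diag}(d_a)_{a\in S}\oplus A^S+O(\varepsilon).\tag{3}$$

In particular, every $d_j$ and every eigenvalue of $A^S$ is within $C\varepsilon$ of the spectrum of $A$.

*Band analysis:* Let $\sigma$ be the compact set of limit points, as $N\to\infty$, of the square roots of the eigenvalues of $A$. Part (a) below is known [3,5].

**Lemma.** For $\alpha<1$, the lowest eigenvalue of $A$ tends to zero and the others stay above a positive constant. Moreover:

(a) On the ring with $\alpha<1$, $\sigma$ is the countable set $\{0,1,\omega_1,\omega_2,\dots\}$, where

$$\omega_k^2=1-\int_0^{1/2}\frac{\cos2\pi kx}{x^\alpha}\,dx\Big/\int_0^{1/2}\frac{dx}{x^\alpha}.\tag{4}$$

(b) On the fixed chain with $\alpha<1$, $\sigma\subset\{0\}\cup[\omega_-,\omega_+]$, where

$$\omega_-^2=\tfrac12(1-\alpha)(2-\alpha),\qquad\omega_+^2=2^{\alpha-1}(2-\alpha).\tag{5}$$

(c) On the ring with $\alpha=1$, the eigenvalues are $\lambda_0=0$ and $\lambda_k=\lambda_{N-k}=(\ln k+O(1))/\ln N$ for $1\le k\le N/2$.

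*Proof.* Let $\alpha<1$. Since $w_{jk}\ge N^{-\alpha}/N_*\ge c/N$, we have $\langle q,Aq\rangle\ge N^{1-\alpha}\|q\|_2^2/N_*$ when $\sum_jq_j=0$. This bounds the second eigenvalue from below. The first is at most $\sum_jb_j/N=O(1/N)$.

On the fixed chain, $N^{1-\alpha}/N_*\to\omega_-^2$, and $d_j-d(j/N)\to0$ uniformly, where

$$d(x)=(1-\alpha/2)\,[x^{1-\alpha}+(1-x)^{1-\alpha}]\le\omega_+^2 .$$

The sequence $2,1,2^{-\alpha},3^{-\alpha},\dots$ is nonnegative, nonincreasing and convex, so its symmetric Toeplitz matrix is positive semidefinite (Pólya's criterion). Hence $W\ge-2/N_*$, and (b) follows.

On the ring, $\lambda_k=1-\mu_k$ with $\mu_k=\sum_jw_{0j}\cos(2\pi jk/N)$. Split this sum at distance $N/k$. Summation by parts bounds the far part by $C(N/k)^{1-\alpha}/N_*$. For $\alpha<1$ the near part obeys the same bound, so $\mu_k=O(k^{\alpha-1})$. For fixed $k$ the Riemann sum converges to (4), which gives (a). For $\alpha=1$ the near part is $[2\ln(N/k)+O(1)]/N_*$ and $N_*=2\ln N+O(1)$, which gives (c). ∎

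For $\alpha<1$, we call $\omega>0$ *nonresonant at order $m$* if

$$n\omega+\nu_1+\dots+\nu_m\neq0\tag{6}$$

for all $\nu_i\in\sigma\cup(-\sigma)$ and all integers $n\ne0$ with $n\equiv m\pmod 2$. By compactness and (3), condition (6) then holds with a uniform margin for the eigenfrequencies of $A$ and $A^S$ at large $N$, and for all frequencies near $\omega$. By (a), all but countably many $\omega$ are nonresonant at every order on the ring.

*Existence of discrete breathers:* Let $S$ be the set of excited sites. On the ring it is arbitrary, and we put $d_\infty=1$. On the fixed chain we assume $a/N\to x$ for all $a\in S$, and put $d_\infty=d(x)$.

We call $\omega=2\pi/T$ *admissible* if $\ddot Q+d_\infty\phi'(Q)=0$ has an oscillation about $0$ of period $T$ with $d\omega/dI\ne0$, where $I$ is the action. Its phase is chosen so that

$$Q(-t)=Q(t),\qquad Q(t+T/2)=-Q(t).\tag{7}$$

Let $Q_a$ be the nearby oscillation of the same period with $d_a$ in place of $d_\infty$. Choose signs $s_a=\pm1$ and set $q^0=\sum_{a\in S}s_aQ_ae_a$.

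**Theorem 1.** (a) Let $0\le\alpha<1$, and let $\omega$ be admissible and nonresonant at order 1. For all large $N$, system (1) has a solution with the symmetries (7) such that

$$\|q-q^0\|_2+\|\dot q-\dot q^0\|_2\le C\varepsilon .$$

It is the only solution with these symmetries satisfying $\max_t\|q-q^0\|_2\le c$. Uniformly in $j\notin S$,

$$q_j=\sum_{a\in S}s_aw_{ja}Y_{ja}+O(\varepsilon^2),\tag{8}$$

where $Y_{ja}$ is the solution of $\ddot Y+d_jY=\phi'(Q_a)$ with the symmetries (7).

(b) Let $\alpha=1$. Let $\mathcal J$ be a compact interval of admissible frequencies, belonging to one family of oscillations, none of whose odd multiples lies in $[1/\sqrt2,1]$. Then the same conclusions hold for all $\omega\in\mathcal J$ outside an $N$-dependent set of measure $O(N^{-c})$.

Every compact interval in $(1/3,1/\sqrt2)$ meets the condition on the multiples. By part (c) of the Lemma, the DBs of (b) live inside a band that becomes dense. In this respect they resemble the phantom breathers of finite short-range lattices [13].

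*Proof.* We rewrite the equations so that the continuation argument of [7] applies. Define

$$\Psi(x,y)=\phi'(x)-\phi'(y)-\phi'(x-y),\qquad\psi_j(q)=\sum_kw_{jk}\Psi(q_j,q_k),$$

and $g(q)=\phi'(q)-q$, with $\phi'$ acting componentwise. The equations of motion are $\ddot q+A\phi'(q)=\psi$, that is, $(\partial_t^2+A)q=\psi-Ag$.

We work with continuous functions obeying (7), normed by $\max_t\|\cdot\|_2$. They contain only odd harmonics. In both cases $|d_j-n^2\omega^2|\ge cn^2$ for odd $n$. Let $R=(\partial_t^2+A)^{-1}$, whose existence is checked below. Applying the injective operator $(\partial_t^2+D)R=1+WR$ gives the equivalent equation

$$\ddot q+D\phi'(q)=\psi+Wg+WR(\psi-Ag).\tag{9}$$

The left side describes uncoupled oscillators. Expanding in harmonics, we have $\max_t\|WRf\|_2\le2\Gamma\max_t\|f\|_1$, where

$$\Gamma=\sum_{n=1,3,\dots}\max_j\|W(A-n^2\omega^2)^{-1}e_j\|_2 .$$

We claim that $\Gamma=O(\varepsilon)$.

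In case (a), $\|(A-z)^{-1}\|\le C$ for $z=n^2\omega^2$. The identity

$$(A-z)^{-1}e_j=\frac{e_j+(A-z)^{-1}We_j}{d_j-z}$$

bounds the $n$th term of $\Gamma$ by $C\varepsilon/n^2$.

In case (b), the square of that term is $N^{-1}\sum_k\mu_k^2/(\lambda_k-z)^2$. There is $\delta>0$ such that each $z=n^2\omega^2$ is either at least $1+\delta$ or at most $1/2-\delta$. Since $N^{-1}\sum_k\mu_k^2=\varepsilon^2$, the terms with $|\lambda_k-z|\ge\delta/2$ contribute $O(\varepsilon^2/n^4)$.

The remaining terms occur for finitely many $n$ and have $\lambda_k\le(1-\delta)/2$. By the Lemma there are $O(N^{(1-\delta)/2})$ such eigenvalues. Let $f(z)$ be the sum of $(\lambda_k-z)^{-2}$ over them, and put $\beta=1/2-\delta/8$. Then

$$\int_0^1f^\beta dz\le\sum_k\int_0^1|\lambda_k-z|^{-2\beta}dz\le CN^{(1-\delta)/2}.$$

By Markov's inequality, $f\le N^{1-\delta/2}$ outside a set of measure $O(N^{-\delta/8})$. Off this set $R$ exists, and the remaining terms contribute $O(N^{-\delta/2})=o(\varepsilon^2)$. This proves the claim.

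Now write $q=q^0+\eta$ with $\eta$ small. On bounded sets, $|\Psi|\le C|xy|$, $|\partial_x\Psi|\le C|y|$ and $|\partial_y\Psi|\le C|x|$. Hence $\|\psi(q^0)\|_1=O(\varepsilon)$, and the derivative of $\psi$ in a direction $h$ has 1-norm at most

$$C\,\big\|W|q|\big\|_2\|h\|_2\le C(\varepsilon+\|\eta\|_2)\|h\|_2 .$$

The map $g$ is bounded and Lipschitz from the 2-norm to the 1-norm, and $\|Av\|_1\le C\|v\|_1$. The right side of (9) is therefore $O(\varepsilon)$ at $\eta=0$, with Lipschitz constant $O(\varepsilon+\|\eta\|)$.

The left side is $L_0\eta$ plus a term with Lipschitz constant $O(\|\eta\|)$, where $L_0=\partial_t^2+D\phi''(q^0)$ is diagonal in the sites. For $j\notin S$ it is inverted by the multipliers $(d_j-n^2\omega^2)^{-1}=O(n^{-2})$. For $a\in S$, the condition $d\omega/dI\ne0$ implies that its periodic kernel is spanned by $\dot Q_a$, which is odd in $t$. Thus $L_0^{-1}$ is uniformly bounded on our space.

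The contraction principle gives a solution $\eta=O(\varepsilon)$, unique in a ball of fixed radius. The equation gives $\ddot\eta=O(\varepsilon)$, and hence $\dot\eta=O(\varepsilon)$.

Finally, for $j\notin S$,

$$\ddot q_j+d_jq_j=\sum_{a\in S}w_{ja}\phi'(q_a)+\sum_{k\notin S}w_{jk}\phi'(q_k)+\psi_j-d_jg(q_j).$$

The last three terms are $O(\varepsilon^2)$ by the Cauchy–Schwarz inequality. Replacing $q_a$ by $s_aQ_a$ also costs $O(\varepsilon^2)$. This proves (8). ∎

*Stability of the ST mode:* Distances are measured in the energy norm $(\|p\|_2^2+\langle q,Aq\rangle)^{1/2}$. On the ring we use the frame of zero total momentum and identify configurations that differ by a uniform shift.

**Theorem 2.** Let $0\le\alpha<1$, with either boundary condition, and let $S=\{a\}$. Let $\omega$ be admissible and nonresonant at orders $1,\dots,\ell$, where $\ell\ge2$. There are $C$ and $\rho_0>0$ such that, for all large $N$:

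(i) All Floquet multipliers of the DB lie on the unit circle.

(ii) For $0<\rho\le\rho_0$, a solution starting within $\rho$ of the orbit of the DB stays within $C\rho$ of that orbit for

$$|t|\le\frac{1}{C\varepsilon\rho^{\ell-1}}.$$

On the ring, $\ell$ is arbitrary except at countably many frequencies. A perturbation of size $N^{-c}$, for any $c>0$, is then controlled for longer than any power of $N$.

*Proof.* The strategy, as in [11,12], is a normal form around the excited oscillator. The additional difficulty is that the rest of the lattice is strongly coupled and has a zero or very slow mode.

*Step 1: reduction.* Let $X$ be the mean of $\tilde q=(q_k)_{k\ne a}$, and let $u_k=q_k-X$. The variables

$$x=q_a-X,\qquad y=p_a,\qquad\tilde q,\qquad\tilde p_k=p_k+\frac{y}{N-1}$$

are canonical. In them $H=h+H_b+H_c$, where $h=y^2/2+d_a\phi(x)$, $H_b(\tilde q,\tilde p)$ is the Hamiltonian (1) with site $a$ removed, and

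$$H_c=\sum_kw_{ak}[\phi(x-u_k)-\phi(x)]+b_a[\phi(x+X)-\phi(x)]+\frac{y^2/2-y\sum_k\tilde p_k}{N-1}.$$

On the ring the reduction by translations amounts to $X=\sum_k\tilde p_k=0$.

Put $\Omega=(A^S)^{1/2}$ and $z=(\Omega\tilde q,\tilde p)$. Then

$$\dot z=\Pi\nabla_zH,\qquad\Pi=\begin{pmatrix}0&\Omega\\-\Omega&0\end{pmatrix}.$$

The matrix $\Pi$ is antisymmetric, uniformly bounded, and invertible for each $N$. No bound on $\Pi^{-1}$ will be used.

The inequality $w_{jk}\ge c/N$ gives $\|u\|_2\le C\|z\|$. On the fixed chain, $\sum_{k\ne a}b_k\ge c$ and $X^2\le2q_k^2+2u_k^2$ also give $|X|\le C\|z\|$. Since

$$\langle q,Aq\rangle=\|\Omega\tilde q\|_2^2+\sum_kw_{ak}(x-u_k)^2+b_a(x+X)^2,$$

the energy norm is uniformly equivalent to $|x|+|y|+\|z\|$. For complex $z$ in a ball of fixed radius, and $(x,y)$ in a fixed complex neighborhood of the oscillation, the same bounds give

$$H_b=\tfrac12\langle z,z\rangle+O(\|z\|^4),\qquad H_c=O(\varepsilon).$$

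All functions are holomorphic there, so Cauchy's estimates bound their derivatives independently of the dimension.

Introduce action-angle variables $(I,\theta)$ for $h=h(I)$. Solve $H=E$ for $I=-K(\theta,z;E)$, and use $\theta$ as time; $\dot\theta$ lies between two positive constants. Then $dz/d\theta=\Pi\nabla K$, with

$$K=K^0(z)+O(\varepsilon),\qquad K^0=-h^{-1}(E-H_b)=\mathrm{const}+\frac{\langle z,z\rangle}{2\omega_E}+O(\|z\|^4).$$

Here $\omega_E$ is the frequency of $h$ at energy $E$. The function $K$ is invariant under $(\theta,z)\mapsto(\theta+\pi,-z)$.

Let $\Lambda_0=\Pi/\omega_E$, and write its spectrum as $i\mathcal D$ with $\mathcal D\subset\mathbb R$. For $E$ in a fixed neighborhood of the energy $E_*$ of the DB, (6) gives $\delta\in(0,1)$ such that

$$|n+\nu_1+\dots+\nu_m|\ge\delta\qquad(\nu_i\in\mathcal D,\ \ 1\le m\le\ell,\ \ 0\ne n\equiv m\ \mathrm{mod}\ 2).\tag{10}$$

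*Step 2: periodic orbits.* By (10) with $m=1$, $(1+e^{\pi\Lambda_0})^{-1}$ is uniformly bounded. So is the inverse of $\partial_\theta-\Lambda_0$ on functions with $z(\theta+\pi)=-z(\theta)$. The contraction principle gives a unique small solution $z_*(\theta;E)=O(\varepsilon)$ with this symmetry, uniformly Lipschitz in $\theta$ and $E$. By uniqueness it is the DB when $E=E_*$.

The deviation $\zeta=z-z_*$ has the Hamiltonian

$$K_1=K(\theta,z_*+\zeta)-K(\theta,z_*)-\langle\nabla K(\theta,z_*),\zeta\rangle .$$

This equals $K^0(\zeta)-K^0(0)+O(\varepsilon)$. Its Hessian at $\zeta=0$ is a $\pi$-periodic matrix $B(\theta)=1/\omega_E+O(\varepsilon)$.

*Step 3: linear part.* Let $\Phi(\theta)$ be the fundamental matrix of $d\zeta/d\theta=\Pi B\zeta$. Put $M=\Phi(\pi)$ and $M_0=e^{\pi\Lambda_0}$. The matrix $M_0$ is orthogonal and commutes with $\Pi$. Duhamel's formula gives $M-M_0=\Pi\,O(\varepsilon)$.

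By (10) with $m=2$, the map $\nu\mapsto e^{i\pi\nu}$ is injective on the complex $\delta/3$-neighborhood of $\mathcal D$. Define a holomorphic function on its image by $L(e^{i\pi\nu})=i\nu$. As a contour, take the image of the boundary of the union of the squares of side $\delta/3$ centered on $\mathcal D$. Its length is at most $C$, and its distance from the spectrum of $M_0$ is at least $c$. Thus $\Lambda=L(M)$ is defined, $e^{\pi\Lambda}=M$, and

$$\Lambda-\Lambda_0=\frac1{2\pi i}\oint L(\mu)(\mu-M_0)^{-1}(M-M_0)(\mu-M)^{-1}d\mu=\Pi\,O(\varepsilon).$$

The function $L$ commutes with complex conjugation, so $\Lambda$ is real. From $L(1/\mu)=-L(\mu)$ and $M^{-1}=\Pi M^T\Pi^{-1}$ we get $-\Lambda=\Pi\Lambda^T\Pi^{-1}$. Therefore

$$\Lambda=\Pi B_*,\qquad B_*=B_*^T=1/\omega_E+O(\varepsilon).$$

In particular $B_*$ is uniformly positive definite, and $e^{\theta\Lambda}$ is an isometry for the Hermitian norm defined by $B_*$.

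At $E=E_*$ the nontrivial Floquet multipliers are the eigenvalues of $e^{2\pi\Lambda}$. The others come from time shift and energy, and on the ring from translation and momentum, and they equal 1. This proves (i).

*Step 4: nonlinear part.* The matrix $P(\theta)=\Phi(\theta)e^{-\theta\Lambda}=1+O(\varepsilon)$ is $\pi$-periodic and canonical. With $\zeta=P\xi$, the Hamiltonian becomes

$$\tfrac12\langle\xi,B_*\xi\rangle+Z(\xi)+F(\theta,\xi),\qquad Z=O(\|\xi\|^3),\quad F=O(\varepsilon\|\xi\|^m),\tag{11}$$

with $m=3$. Here $Z$ is the part of $K^0$ of degree above two. The bound on $F$ follows from the Schwarz lemma, since $F=O(\varepsilon)$ on a fixed ball and has no terms of degree below three.

We show that $m$ can be raised by one whenever $3\le m\le\ell$. Let $f$ be the part of $F$ of degree $m$, and let $\bar f$ be its $\theta$-average. We must solve

$$\partial_\theta\chi+\langle\nabla\chi,\Lambda\xi\rangle=f-\bar f .\tag{12}$$

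To obtain a bound independent of $N$, we use an integral formula familiar from the theory of Sylvester's equation [14]. Choose a real $\kappa\in L^1(\mathbb R)$ with

$$\int\kappa(s)e^{i\nu s}ds=\frac1{i\nu}\qquad\text{for }|\nu|\ge\delta/2 .$$

Such a $\kappa$ exists because a smooth odd extension of $1/(i\nu)$ is in $L^2$ together with its derivative. Set

$$\chi(\theta,\xi)=\int\kappa(s)\,(f-\bar f)(\theta+s,e^{s\Lambda}\xi)\,ds .$$

The isometry property gives $\chi=O(\varepsilon\|\xi\|^m)$.

To verify (12), expand $f-\bar f$ in terms of the form $e^{in\theta}$ times a monomial in the eigencoordinates of $\Lambda$. By symmetry, only $n\ne0$ with $n\equiv m\pmod2$ occur. The left side of (12) multiplies such a term by $i(n+\nu_1+\dots+\nu_m)$, where the $i\nu_j$ are eigenvalues of $\Lambda$. Since $\Lambda_0$ is normal, each $\nu_j$ is within $C\varepsilon$ of $\mathcal D$. By (10) the factor has modulus at least $\delta/2$, so the integral divides by exactly this factor. Equation (12) then gives $\partial_\theta\chi=O(\varepsilon\|\xi\|^m)$ as well.

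Let $\mathcal F^s$ be the flow of $\Pi\nabla\chi$ at fixed $\theta$, so that $\mathcal F^s(\xi)-\xi=O(\varepsilon\|\xi\|^{m-1})$ for $|s|\le1$. The canonical change $\mathcal F^1$ replaces a Hamiltonian $\mathcal K$ by

$$\mathcal K\circ\mathcal F^1-\int_0^1(\partial_\theta\chi)\circ\mathcal F^s\,ds .$$

By (12), it replaces $f$ by $\bar f$. All other changes are $O(\varepsilon\|\xi\|^{m+1})$ on a smaller fixed ball, because $2m-2\ge m+1$. The symmetry is preserved. Adding $\bar f$ to $Z$ yields (11) with $m+1$.

*Step 5: conclusion.* After finitely many steps, (11) holds with $m=\ell+1$. The function $G=\frac12\langle\xi,B_*\xi\rangle+Z$ is comparable to $\|\xi\|^2$, and

$$|dG/d\theta|=|\langle\nabla G,\Pi\nabla F\rangle|\le C\varepsilon\|\xi\|^{\ell+1}.$$

Initial data within $\rho$ of the DB have $|E-E_*|+\|\xi\|\le C\rho$. Hence $\|\xi\|=O(\rho)$ for $|\theta-\theta(0)|\le c/(\varepsilon\rho^{\ell-1})$. The periodic orbit of energy $E$ is itself within $C\rho$ of the DB, which proves (ii). ∎

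*Stability of the P modes:* Let $S=\{a,a'\}$ with $a'=a+1$, $s_a=1$ and $s_{a'}=s$. The mode is in-phase for $s=1$ and anti-phase for $s=-1$. On the fixed chain we take $N$ even and the central pair. With $Q=Q_a$ and a bar for the time average, define

$$U_s=s\,\overline{\phi''\big((1-s)Q\big)\,\dot Q^2}.$$

**Theorem 3.** Let $0<\alpha<1$, and let $\omega$ be admissible and nonresonant at order 1. For large $N$ the P mode has Floquet exponents $\pm\gamma$, with $\gamma^2$ real and

$$\gamma^2=-\frac{2U_s}{N_*\,\omega^2}\frac{d\omega}{dI}+O(\varepsilon^2),\tag{13}$$

where $N_*\varepsilon^2\to0$. If $U_s\,d\omega/dI$ has a negative limit, the mode is unstable with a growth rate of order $N^{-(1-\alpha)/2}$. If the limit is positive, the lattice is a ring, and $\omega$ is also nonresonant at order 2, then all Floquet multipliers lie on the unit circle.

Formulas of this type are known for weakly coupled Klein–Gordon chains [15–17]. Here one must show that the indirect interaction through the rest of the lattice is smaller than the direct bond $1/N_*$.

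*Proof.* The limit $N_*\varepsilon^2\to0$ follows from (2). Let $\mathcal R$ be the reflection exchanging $a$ and $a'$. Uniqueness in Theorem 1 gives $\mathcal Rq=sq$. The Hessian $V(t)$ of the potential energy along the DB therefore commutes with $\mathcal R$. It has period $T/2$, and Theorem 1 gives

$$V(t)=d_a\phi''(Q)\oplus d_a\phi''(Q)\oplus A^S+O(\varepsilon).\tag{14}$$

We seek perturbations $e^{\gamma t}v(t)$ with $v(t+T/2)=-v(t)$ and $\mathcal Rv=-sv$. They solve $\mathcal T(\gamma)v=0$, where $\mathcal T(\gamma)=(\partial_t+\gamma)^2+V$. Let $(\cdot,\cdot)$ be the time-averaged bilinear product.

On this space the operator $\partial_t^2+V$, with the error term of (14) dropped, has a kernel spanned by $\dot Q(e_a-se_{a'})$. The rest of its spectrum stays away from zero by nonresonance. The function $v_*=\dot q_ae_a-\dot q_{a'}e_{a'}$ and its time derivative are $O(\varepsilon)$-close to this kernel vector and its derivative.

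Let $\mathcal P$ project orthogonally onto $v_*^\perp$. Then $\mathcal P\mathcal T(\gamma)\mathcal P$ has a uniformly bounded inverse there for $|\gamma|\le c$. The equation $\mathcal T(\gamma)v=0$ has a nonzero solution exactly when

$$\Delta(\gamma)=(v_*,\mathcal T(\gamma)v_*)-\big(\mathcal T(-\gamma)v_*,\,[\mathcal P\mathcal T(\gamma)\mathcal P]^{-1}\mathcal P\mathcal T(\gamma)v_*\big)$$

vanishes. This function is holomorphic and uniformly bounded. It is real for real $\gamma$, and even by time reversal.

To find $\Delta(0)$, use $\mathcal T(0)\dot q=0$. The sites outside $S$ contribute $O(\varepsilon^2)$ to its $a$ and $a'$ components, by the Cauchy–Schwarz inequality. Hence the $a$ and $a'$ components of $\mathcal T(0)v_*$ are, up to $O(\varepsilon^2)$,

$$\frac{2}{N_*}\phi''(q_a-q_{a'})\,\dot q_{a'}\qquad\text{and}\qquad-\frac{2}{N_*}\phi''(q_a-q_{a'})\,\dot q_a .$$

The other components have total norm $O(\varepsilon)$. Since $1/N_*\le\varepsilon$, we obtain $\Delta(0)=4U_s/N_*+O(\varepsilon^2)$.

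Let $\mathcal L=\partial_t^2+d_a\phi''(Q)$, inverted on even functions. Because $\mathcal T(0)v_*=O(\varepsilon)$, the coefficient of $\gamma^2$ in $\Delta$ is

$$2\big(\overline{\dot Q^2}+4\,\overline{\ddot Q\,\mathcal L^{-1}\ddot Q}\big)+O(\varepsilon).$$

Write $Q(t)=\mathcal Q(\omega t;\omega)$. Differentiating the oscillator equation in $\omega$ gives $\mathcal L^{-1}\ddot Q=-\frac\omega2\partial_\omega\mathcal Q$. With $I=\omega\,\overline{\mathcal Q'^2}$, an integration by parts shows that the expression in parentheses equals $\omega^2\,dI/d\omega\neq0$. Thus $\Delta$, as a function of $\gamma^2$, has one small root. It is real and satisfies (13).

For the last assertion we use Krein's argument, as in [10]. By (14), the half-period monodromy matrix is $O(\varepsilon)$-close to an orthogonal direct sum of bounded $2\times2$ blocks. The resolvent of that sum is uniformly bounded at any fixed distance from its spectrum. This spectrum consists of $-1$ four times, $+1$ twice, and $e^{\pm i\pi\nu/\omega}$ for the nonzero eigenfrequencies $\nu$ of $A^S$.

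The gap and nonresonance at order 2 separate the set $\{e^{i\pi\nu/\omega}\}$ uniformly from its conjugate, and hence from $\pm1$. Its spectral projection therefore changes by $O(\varepsilon)$. The Hermitian form associated with the symplectic structure is uniformly definite on the unperturbed spectral subspace, so it is definite on the perturbed one. The monodromy preserves this form, so these multipliers and their conjugates stay on the unit circle.

The two multipliers near $+1$ equal 1, by translation and Galilean invariance. The four near $-1$ are $-e^{\pm\gamma T/2}$ and a double $-1$; the latter comes from $\dot q$, as the multiplicity of $-1$ in a symplectic matrix is even. Since $\gamma^2<0$, they also lie on the unit circle. ∎

*Examples:* The two models of [3] are the $\alpha$-HMF model, with $\phi'(q)=\sin q$, and the $\alpha$-FPU-$\beta\gamma$ model, with $\phi'(q)=q(1-q^2)^2$. In both, $\phi'(q)/q$ has a negative derivative between $0$ and the first positive zero of $\phi'$. The period at amplitude $Q_0$ is

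$$T=4\int_0^1\Big[2d_\infty\int_u^1v\,\frac{\phi'(Q_0v)}{Q_0v}\,dv\Big]^{-1/2}du .$$

It has a positive derivative in $Q_0$ and diverges at that zero. Every $\omega\in(0,\sqrt{d_\infty})$ is therefore admissible, with $d\omega/dI<0$.

On the ring with $\alpha<1$, both models have ST modes satisfying Theorem 2 for every $\ell$, at all $\omega\in(0,1)$ outside a countable set. This includes frequencies between the limiting eigenfrequencies as well as those under the band. At $\alpha=1$ they have DBs for most $\omega\in(1/3,1/\sqrt2)$.

On the fixed chain, every $\omega$ with $\omega_+/2<\omega<\omega_-$ is nonresonant at orders 1 and 2. Indeed, $\omega<\omega_-$, $3\omega>\omega_+$, $\omega_+<2\omega<2\omega_-$ and $4\omega>2\omega_+$. For $\alpha=1/2$ this gives stable ST modes throughout $0.52\le\omega\le0.61$.

For the P modes, $U_+>0$, so the in-phase mode with soft springs is unstable whenever Theorem 3 applies. The anti-phase mode depends on the amplitude. In the $\alpha$-HMF model, $-U_-$ has the sign of

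$$\int_0^{Q_0}\cos2x\,\sqrt{\cos x-\cos Q_0}\;dx .$$

An integration by parts shows that this is positive for $Q_0\le\pi/2$. It tends to $-2\sqrt2/15$ as $Q_0\to\pi$. The anti-phase mode is thus unstable near the separatrix, the regime in which [3] observed a strong instability. For $Q_0\le\pi/2$, however, it is spectrally stable on large rings at nonresonant frequencies. By (4), the gap tends to $(0,1)$ as $\alpha\to0$, so for small $\alpha>0$ these stable P modes include DBs under the band.

*Summary and discussions:* We have shown that a large long-range lattice behaves as a weakly coupled one from the viewpoint of a few excited sites, with the small parameter (2). This gives exact DBs with the tail (8), the linear and long-time nonlinear stability of the ST mode, and the criterion (13) for the P modes.

The gap plays different roles in existence and in stability. Existence needs only a weak response of the lattice at the harmonics of the DB, and it survives the closing of the gap at $\alpha=1$. The stability proofs use the gap to control displacements by the energy.

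The theorems are asymptotic in $N$, and they do not certify the particular lattices $N=8$ and $32$ computed in [3]. On the fixed chain with $\alpha>0$, the set $\sigma$ contains an interval, so a given frequency is nonresonant only up to a finite order. At $\alpha=1$, stability remains open, as does existence when an odd harmonic lies in $[1/\sqrt2,1]$.
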